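\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\SM}{\mathcal S^2\times\mathcal M^2}

\begin{document}

\title{Existence of solutions to Markovian superquadratic BSDEs\\ under growth assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Masiero and Richou solved Markovian BSDEs whose generator grows like $|z|^{l+1}$, $l>1$, and whose terminal condition is semi-continuous with growth exponent smaller than $1/l$. They needed smoothness and structure assumptions on the generator and on the forward equation. We show that their conclusions hold up to the optimal exponent $1+1/l$ and that, for coercive generators, growth bounds suffice. We also treat arbitrary continuous nonlinearities in $z$, and we find the optimal blow-up rate for $Z$. On the other hand, we show that without coercivity growth bounds are not enough, even for smooth bounded terminal conditions.
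\end{abstract}

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs), started in \cite{PP} for Lipschitz generators, extends in dimension one to generators that are quadratic in $z$. In that case a continuous generator and suitable growth bounds are enough for existence \cite{Ko,BH06,BH08,BE,Ba}. For superquadratic generators, Delbaen, Hu and Bao \cite{DHB} proved that existence and uniqueness both fail for general bounded terminal values. It is therefore natural to consider the Markovian system
\begin{align}
X_t&=x_0+\int_0^t b(s,X_s)ds+\int_0^t\sigma(s,X_s)dW_s,\label{sde}\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)ds-\int_t^T Z_sdW_s,\label{bsde}
\end{align}
with
$$|f(t,x,y,z)|\le C(1+|x|^{p_f}+|y|+|z|^{l+1}),\qquad |g(x)|\le C(1+|x|^{p_g}),\qquad l>1.$$
In \cite{DHB} this system is solved when $g$ is bounded and $f$ is a convex or concave function of $z$ alone. Richou \cite{Ri12} allows $p_f,p_g<1+1/l$, but requires $f$ and $g$ to be locally Lipschitz with corresponding bounds on their derivatives. Extensions to infinite-dimensional and path-dependent equations are given in \cite{MR14,CS,CN}, and supersolutions are studied in \cite{DHK}.

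The closest result to ours is Theorem 3.6 of Masiero and Richou \cite{MR}. It assumes that the noise is additive, that $b$ and $\sigma$ satisfy a commutation condition, that $f$ is locally Lipschitz and satisfies a strong convexity-type inequality, and that $p_g<1/l$. (The precise assumptions are recalled in Section 4.) For semi-continuous $g$, it gives a solution such that
\begin{equation}\label{MRest}
|Z_t|\le \frac{C(1+|X_t|^{p_g/(l+1)})}{(T-t)^{1/(l+1)}}+C|X_t|^{p_f/(l+1)}.
\end{equation}
That theorem is stated for lower semi-continuous $g$, but its proof by sup-convolution applies to upper semi-continuous $g$. We read it in the second way, since Proposition \ref{sharp}(c) rules out the first. Two questions are raised in \cite{MR}: whether the exponent $1+1/l$ can be exceeded, and whether growth assumptions on $f$ and $g$ suffice without any assumption on their derivatives. We answer both.

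\begin{itemize}
\item Suppose that $f$ is coercive, i.e. $f\ge\eps|z|^{l+1}-C(1+|x|^{p_f}+|y|)$, and that $g$ is upper semi-continuous. Then a solution satisfying \eqref{MRest} exists for all $p_f,p_g<1+1/l$ (Corollary \ref{coercive}). The generator need only be measurable in $(t,x,z)$ and continuous in $y$. The noise may be multiplicative and degenerate, and no commutation condition is needed. The critical exponent $1+1/l$ is allowed up to an explicit horizon.
\item Coercivity is a special case of a much weaker condition (Theorem \ref{main}). In particular, for continuous $g$, the generator can be any continuous function of $z$ of order at most $l+1$, plus a quadratic term depending on all variables (Corollary \ref{anyh}).
\item The exponent $1+1/l$ and the horizon are optimal. The term $(T-t)^{-1/(l+1)}$ can be replaced by a nondecreasing function $\rho$ if and only if $\int_0^T\rho^{l+1}dt=\infty$ (Corollary \ref{coercive} and Proposition \ref{sharp}).
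\item Growth bounds alone do not suffice in general. For example, with $X=W$, $f=-z^4\tanh x$, $g=-M\tanh x$ and $M$ large, there is no solution. Existence can fail even when $0\le f\le|z|^{l+1}$ (Propositions \ref{sign} and \ref{nonneg}).
\end{itemize}

Our proof starts from an observation of \cite[Section 3.2]{DHB}: a large value of $Z$ used for a short time moves $Y$ a long way while adding little noise. In \cite{DHB} this produces new solutions from a given one. We use it to turn an explicit supersolution into a solution. The resulting $Y$ depends in general on the past of $X$, and we claim no uniqueness. Under the structure assumptions of \cite{MR}, we also show that the Markovian solution obtained by decreasing approximation exists for all $p_g<1+1/l$ (Theorem \ref{markov}). Without the commutation condition, that approximation can fail to produce a solution (Remark \ref{fails}).

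Section 2 constructs the supersolution and Section 3 contains the existence theorem. Section 4 deals with Markovian solutions and Section 5 with counterexamples. Two auxiliary lemmas are proved in the appendix.

\paragraph{Notations}
We fix $T>0$ and $l>1$, and we set
$$p=l+1>2,\qquad q=1+1/l\in(1,2),\qquad \langle x\rangle=(1+|x|^2)^{1/2}.$$
Thus $p$ and $q$ are conjugate. $W$ is a $d$-dimensional Brownian motion, $(\mathcal F_t)$ is its augmented filtration, and $\E_t=\E[\,\cdot\,|\mathcal F_t]$. Gradients and values of $Z$ are row vectors, and $^*$ denotes transposition. $\mathcal S^2$ and $\mathcal M^2$ are the spaces of progressive processes with $\E\sup_t|Y_t|^2<\infty$ and $\E\int_0^T|Z_t|^2dt<\infty$ respectively. A \emph{solution} is a pair $(Y,Z)\in\SM$ such that, almost surely, $Y$ is continuous, $\int_0^T|f(s,X_s,Y_s,Z_s)|ds<\infty$ and \eqref{bsde} holds. Bounds on $Z$ are meant $dt\otimes d\P$-a.e. The constant $C$ may change from line to line.

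\section{Construction of a supersolution}

\paragraph{Assumption (F).}
The functions $b$ and $\sigma$ are Borel, $|b(t,x)|\le C+K|x|$ and $|\sigma(t,x)|\le\Sigma$, and $X$ is a continuous adapted solution of \eqref{sde}.

\medskip
By Gronwall's lemma, $\sup_t|X_t|$ then has a Gaussian tail.

\paragraph{Assumption (B).}
The function $f$ is Borel and continuous in $y$. There exist $1\le m\le q$, $N\ge p$ and $\beta,\gamma,\delta\ge0$ such that
$$-C(1+|x|^N+|y|+|z|^N)\le f(t,x,y,z)\le\bar f(x,y,z):=C+\beta|x|^m+\delta|y|+\gamma|z|^p.$$

\paragraph{Assumption (TC).}
The function $g:\R^d\to\R$ is upper semi-continuous, $g(X_T)\in L^2$, and $g(x)\le C+\alpha|x|^m$ for some $\alpha\ge0$.

\paragraph{Assumption (H).}
Either $m<q$, or $m=q$ and the following equation has a solution on $[0,T]$:
\begin{equation}\label{ode}
-k'=(qK+\delta)k+\beta+\gamma(q\Sigma k)^p,\qquad k(T)=\alpha.
\end{equation}

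Let $\mathcal L$ be the infinitesimal generator of \eqref{sde}, and set $\mathcal A\phi=\partial_t\phi+\mathcal L\phi+\bar f(x,\phi,\nabla\phi\,\sigma)$.

\begin{lem}\label{barrier}
Assume (F), (B), (TC) and (H). There exist times $T_n<T$, with $T_0=0$, and functions $\phi_n\in C^{1,2}([0,T]\times\R^d)$, $n\ge0$, of polynomial growth together with their derivatives, such that:
\begin{enumerate}[(a)]
\item $\mathcal A\phi_n\le0$ on $[T_n,T]\times\R^d$;
\item $\phi_n\le\phi_{n-1}$ on $[T_n,T]\times\R^d$ for $n\ge1$, and $\phi_n(T,\cdot)\downarrow g$ pointwise;
\item $|\nabla\phi_n\sigma|\le C(1+|x|^{m-1})+C_n$, where $C$ does not depend on $n$ and $C_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (H) and continuous dependence on parameters, for small $\eps>0$ the equation
$$-k'=(mK+\delta)k+\beta+\eps+1_{\{m=q\}}\gamma(m\Sigma k)^p,\qquad k(T)=\alpha+\eps,$$
has a positive solution on $[0,T]$. Let $\phi_0(t,x)=k(t)\langle x\rangle^m+\Lambda(t)$, with $\Lambda\ge0$ to be chosen. The Hessian of $\langle x\rangle^m$ is bounded, and
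$$|\nabla\phi_0\sigma|^p\le(m\Sigma k)^p\langle x\rangle^{(m-1)p}.$$
The exponent $(m-1)p$ equals $m$ if $m=q$, and is smaller than $m$ otherwise. Hence, for some $m'<m$ and some constants independent of $\Lambda$,
$$\mathcal A\phi_0\le-\eps\langle x\rangle^m+C\langle x\rangle^{m'}+\Lambda'+\delta\Lambda\le C'+\Lambda'+\delta\Lambda.$$
Take $-\Lambda'=\delta\Lambda+C'$ with $\Lambda(T)$ large. Then $\mathcal A\phi_0\le0$ and $\phi_0(T,\cdot)\ge g+1$.

The function $g+1-\phi_0(T,\cdot)$ is nonpositive and upper semi-continuous. It is therefore the pointwise limit of a nonincreasing sequence $\chi_n\in C_c^\infty(\R^d)$ with $\chi_0=0$. For $n\ge1$ put
$$\phi_n(t,x)=\phi_0(t,x)+\chi_n(x)-1+2^{-n}+c_n(T-t).$$
Since $\chi_n$ has compact support, there is a constant $c_n'\ge0$, independent of $c_n\ge0$, such that
$$\mathcal A\phi_n\le\mathcal A\phi_0+c'_n-c_n+\delta c_n(T-t).$$
Choose $c_n=2c_n'$, and then $T_n$ such that $\delta(T-T_n)\le1/2$ and $c_n(T-T_n)\le2^{-n}$. This gives (a). It also gives (b), because $\phi_{n-1}-\phi_n\ge2^{-n}-c_n(T-t)$. Finally (c) holds with $C_n=\Sigma\|\nabla\chi_n\|_\infty$.
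\end{proof}

\begin{prop}\label{super}
Assume (F), (B), (TC) and (H). Let $\rho:[0,T)\to[0,\infty)$ be nondecreasing and unbounded. There is a c\`adl\`ag adapted process $\bar Y$ on $[0,T)$, of the form
$$d\bar Y_t=\mu_tdt+\bar Z_tdW_t-dJ_t$$
with $J$ nondecreasing and $J_0=0$, such that:
\begin{enumerate}[(a)]
\item $\mu_t+\bar f(X_t,\bar Y_t,\bar Z_t)\le0$;
\item $\bar Y_t\to g(X_T)$ a.s. as $t\to T$;
\item $\sup_t|\bar Y_t|$, $J_{T-}$ and $\int_0^T\Theta_tdt$ belong to $L^2$, where $\Theta=1+|\mu|+|X|^N+|\bar Y|+|\bar Z|^N$;
\item $|\bar Z_t|\le C(1+|X_t|^{m-1})+\rho(t)$.
\end{enumerate}
In particular $\bar Z\in\mathcal M^2$, since $|\bar Z|^2\le\Theta$.
\end{prop}

\begin{proof}
By It\^o's formula, $\bar Y^n_t:=\phi_n(t,X_t)$ satisfies $d\bar Y^n=\mu^ndt+\bar Z^ndW$. The corresponding process $\Theta^n$ is bounded by a polynomial in $|X|$. So we can choose $0=t_0<t_1<\dots$, increasing to $T$, such that for $n\ge1$
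$$t_n\ge T_n,\qquad\rho(t_n)\ge C_n,\qquad\Big\|\int_{t_n}^T\Theta^n_tdt\Big\|_{L^2}\le4^{-n}.$$
Set $(\bar Y,\mu,\bar Z)=(\bar Y^n,\mu^n,\bar Z^n)$ on $[t_n,t_{n+1})$. By Lemma \ref{barrier}, the jumps of $\bar Y$ are nonpositive, which defines $J$, and (a) and (d) hold. Clearly $\int_0^T\Theta_tdt\in L^2$.

By Doob's inequality, $\Delta_n:=\sup_{t\ge t_n}|\bar Y^n_t-\phi_n(T,X_T)|$ satisfies $\|\Delta_n\|_{L^2}\le C2^{-n}$. Hence $\sum_n\Delta_n\in L^2$. The variables $\phi_n(T,X_T)$ decrease from $\phi_0(T,X_T)\in L^2$ to $g(X_T)\in L^2$. This proves (b) and $\sup_t|\bar Y_t|\in L^2$. The equation for $\bar Y$ then shows that $J_{T-}\in L^2$.
\end{proof}

\section{An existence result}

The next assumption says that a control of finite energy can produce an infinite drift near $T$. It involves no regularity of $f$.

\paragraph{Assumption (S).}
There exist $\zeta\in\mathcal M^2$ and a nondecreasing function $\rho:[0,T)\to[0,\infty)$ such that $|\zeta_t|\le\rho(t)$ and, almost surely, for every $n\ge1$,
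$$\int_0^T\kappa_n(t)dt=+\infty,\qquad\text{where }\ \kappa_n(t):=\min_{|y|\le n}f^+(t,X_t,y,\zeta_t).$$

\begin{thm}\label{main}
Assume (F), (B), (TC), (H) and (S). Then the BSDE \eqref{bsde} has a solution $(Y,Z)\in\SM$ such that
\begin{equation}\label{est}
|Z_t|\le C(1+|X_t|^{m-1})+\rho(t),\qquad t<T.
\end{equation}
\end{thm}

\begin{proof}
By (B), $\kappa_n$ is integrable on $[0,s]$ for each $s<T$, and $\rho$ must be unbounded. Let $\bar Y$ be given by Proposition \ref{super} for this $\rho$. Using (S), choose successively deterministic times $0=s_1<s_2<\dots$, increasing to $T$, such that $\P(\int_{s_n}^{s_{n+1}}\kappa_ndt<1)\le2^{-n}$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{BC}
\int_{s_n}^{s_{n+1}}\kappa_n(t)dt\ge1\quad\text{for all large }n.
\end{equation}

\emph{Step 1: construction.} We solve forward in time the equation
\begin{equation}\label{fwd}
dY_t=-f(t,X_t,Y_t,Z_t)dt+Z_tdW_t,\qquad Y_0=\bar Y_0.
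\end{equation}
By Lemma \ref{peano}, this is possible from any stopping time once $Z$ is prescribed. Suppose that $Y$ has been constructed up to time $s_n$. From $s_n$ we use the control $\zeta1_{\{\kappa_n>0\}}+\bar Z1_{\{\kappa_n=0\}}$, until the stopping time
$$\tau_n=\inf\{t\ge s_n:\ Y_t\le\bar Y_t\ \text{ or }\ |Y_t|\ge n\}\wedge s_{n+1}.$$
From $\tau_n$ to $s_{n+1}$ we use the control $\bar Z$. This defines $(Y,Z)$ on $[0,T)$, with $Y$ continuous. Let
$$G=\bigcup_n\{t\in[s_n,\tau_n):\kappa_n(t)>0\}.$$
We have $Z=\zeta$ on $G$ and $Z=\bar Z$ outside $G$, so $Z\in\mathcal M^2$ and \eqref{est} holds. Write $f_t=f(t,X_t,Y_t,Z_t)$. Since $|Y|<n$ on $[s_n,\tau_n)$,
\begin{equation}\label{burst}
f_t\ge\kappa_n(t)>0\quad\text{for }t\in G\cap[s_n,s_{n+1}).
\end{equation}

\emph{Step 2: $Y\ge\bar Y$.} The process $D=Y-\bar Y$ satisfies $D_0=0$ and
\begin{equation}\label{D}
dD_t=-(f_t+\mu_t)dt+dJ_t+dM_t,\qquad M_t=\int_0^t1_G(\zeta_s-\bar Z_s)dW_s.
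\end{equation}
Assume that $D_{s_n}\ge0$. The jumps of $D$ are nonnegative, so $D\ge0$ on $[s_n,\tau_n]$ by the definition of $\tau_n$. On $[\tau_n,s_{n+1}]$ the martingale $M$ is constant, and Proposition \ref{super}(a) gives
$$-(f_t+\mu_t)\ge\bar f(X_t,\bar Y_t,\bar Z_t)-\bar f(X_t,Y_t,\bar Z_t)\ge-\delta|D_t|.$$
By Gronwall's lemma, $D$ stays nonnegative on this interval. By induction, $D\ge0$ on $[0,T)$.

\emph{Step 3: integrability.} Outside $G$ we have $|f_t|\le C(\Theta_t+D_t)$. So \eqref{D} yields
$$D_t+\int_0^t1_Gf_sds\le U+C\int_0^tD_sds,\qquad U:=J_{T-}+C\int_0^T\Theta_sds+\sup_s|M_s|\in L^2.$$
Both terms on the left are nonnegative. Gronwall's lemma gives $\sup_tD_t+\int_0^T1_Gf_sds\le CU$. Hence $\sup_t|Y_t|\in L^2$ and $\int_0^T|f_s|ds<\infty$ a.s. By \eqref{fwd}, $Y$ extends continuously to $[0,T]$.

\emph{Step 4: terminal value.} Almost surely, for all large $n$, we have \eqref{BC} together with
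$$\sup_t|Y_t|<n\qquad\text{and}\qquad\int_{s_n}^T|f_s|ds<1.$$
For such $n$, the equality $\tau_n=s_{n+1}$ would contradict \eqref{BC} and \eqref{burst}. So $\tau_n<s_{n+1}$. As $|Y|<n$ and $D\ge0$, this means that $Y_{\tau_n}=\bar Y_{\tau_n}$. Since $\tau_n\to T$, Proposition \ref{super}(b) gives $Y_T=g(X_T)$.
\end{proof}

\begin{rem}\label{mirror}
Replacing $f$ and $g$ by $-f(t,x,-y,-z)$ and $-g$ gives a mirror statement, for generators that are very negative and terminal conditions that are lower semi-continuous.
\end{rem}

\begin{cor}\label{coercive}
Assume (F), (B), (TC) and (H), and suppose that, for some $\eps>0$,
\begin{equation}\label{coer}
f(t,x,y,z)\ge\eps|z|^{l+1}-C(1+|x|^N+|y|).
\end{equation}
Let $\rho:[0,T)\to[0,\infty)$ be any nondecreasing function with $\int_0^T\rho^{l+1}dt=\infty$. Then \eqref{bsde} has a solution satisfying \eqref{est} and $\E\int_0^T|Z_t|^{l+1}dt<\infty$.
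\end{cor}

\begin{proof}
Let $e$ be a unit vector and $\zeta_t=\min(\rho(t),(T-t)^{-1/p})\,e$. Since $p>2$, we have $\zeta\in\mathcal M^2$. We claim that $\int_0^T|\zeta|^pdt=\infty$. This is clear if $|\zeta|=\rho$ near $T$. Otherwise there are times $s$ arbitrarily close to $T$ with $\rho(s)^p\ge1/(T-s)$. For each of them $|\zeta|^p\ge1/(T-s)$ on $[s,T)$, so $\int_s^T|\zeta|^pdt\ge1$, and the claim follows.

By \eqref{coer}, (S) holds and Theorem \ref{main} applies. The moment bound follows from \eqref{coer}, because $\int_0^Tf_sds=Y_0-Y_T+\int_0^TZ_sdW_s$ is integrable.
\end{proof}

\begin{rem}
Corollary \ref{coercive} contains \cite[Theorem 3.6]{MR}. Indeed, the assumptions of that theorem imply \eqref{coer}; see \eqref{B3coer} below. Moreover $m-1\le m/p$ when $m\le q$. So \eqref{est}, with $m=\max(1,p_f,p_g)$ and $\rho(t)=(T-t)^{-1/p}$, implies \eqref{MRest}. Note also that the negative part of $g$ is restricted only by the condition $g(X_T)\in L^2$.
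\end{rem}

We now drop coercivity.

\begin{cor}\label{anyh}
Assume (F) and let $1\le m<1+1/l$. Suppose that
$$f(t,x,y,z)=a(t,x,y)h(z)+f_0(t,x,y,z),$$
where $a$, $h$ and $f_0$ are continuous and
$$0<a\le C,\qquad|h(z)|\le C(1+|z|^{l+1}),\qquad|f_0|\le C(1+|x|^m+|y|+|z|^2).$$
If $g$ is continuous and $|g(x)|\le C(1+|x|^m)$, then \eqref{bsde} has a solution. If $h(z)\ge-C(1+|z|^2)$, it is enough that $g$ be upper semi-continuous.
\end{cor}

\begin{proof}
Suppose first that $\limsup_{|z|\to\infty}h(z)/|z|^2=+\infty$. Pick $z_n$ with $|z_n|\ge1$ and $h(z_n)\ge2^n|z_n|^2$. Pick intervals $I_n\subset[T-2^{1-n}T,\,T-2^{-n}T)$ of length $2^{-n}T|z_n|^{-2}$. Set $\zeta=\sum_{n\ge1}z_n1_{I_n}$ and $\rho(t)=\sup_{s\le t}|\zeta_s|$. Then $\int_0^T|\zeta|^2dt=T$ and $\int_{I_n}h(\zeta)dt\ge T$. Along each path of $X$, and for bounded $y$, the function $a$ is bounded away from $0$ and $|f_0|\le C(\omega)(1+|z|^2)$. Hence (S) holds and Theorem \ref{main} applies.

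If $\liminf_{|z|\to\infty}h(z)/|z|^2=-\infty$, then $g$ is continuous by hypothesis, and we use Remark \ref{mirror}.

In the remaining case, $|f(t,X_t,y,z)|\le\theta_t+C|y|+C|z|^2$ with $\theta_t=C(1+|X_t|^m)$. Since $m<2$, the variable $|g(X_T)|+\int_0^T\theta_tdt$ has exponential moments of all orders. A quadratic BSDE with these two properties, whose generator is continuous in $(y,z)$, has a solution in $\SM$; see \cite{BE}, and also \cite{BH06,BH08,Ba}.
\end{proof}

\section{A Markovian solution}

In this section we keep the structure assumptions of \cite{MR}, with the labels used there.

\paragraph{Assumption (F.1).}
The functions $b$ and $\sigma$ are continuous, $\sigma=\sigma(t)$, and $b$ is Lipschitz in $x$ uniformly in $t$.

\paragraph{Assumption (F.2).}
$b$ is differentiable in $x$, $\sigma$ is differentiable, and $|\eta\sigma(\sigma^*\nabla b^*-\sigma'^*)\eta^*|\le\lambda|\eta\sigma|^2$ for some $\lambda\ge0$ and all row vectors $\eta$.

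\paragraph{Assumption (B.1).}
$f$ is continuous, and locally Lipschitz in $(x,y,z)$ with $|f_y|\le C$, $|f_z|\le C(1+|z|^l)$ and $|f_x|\le C(1+|x|^{r_f})$, where $0\le r_f<1/l$.

\paragraph{Assumption (B.3).}
$f$ is differentiable in $z$ and $f-z\cdot f_z\le C-\eps|z|^p$ for some $\eps>0$.

\medskip
We put $p_f=r_f+1$. For a unit vector $e$ and $r\ge1$, (B.3) gives $\frac d{dr}[f(t,0,0,re)/r]\ge\eps r^{l-1}-Cr^{-2}$. Integrating in $r$ and using (B.1), we obtain, for some $\eps'>0$,
\begin{equation}\label{B3coer}
f(t,x,y,z)\ge\eps'|z|^p-C(1+|x|^{p_f}+|y|).
\end{equation}

Call $g$ \emph{regular} if it is locally Lipschitz and $|\nabla g|\le C(1+|x|^r)$ for some $r<1/l$. We use the following results from \cite[Propositions 2.2 and 2.3]{Ri12} and \cite[Propositions 2.2, 2.4 and 2.5]{MR}. They hold under (F.1) and (B.1), for regular $g$ with $|g|\le C(1+|x|^{p_g})$ and $p_g<q$.
\begin{enumerate}[(i)]
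\item Replace $x$ in $f$ and $g$ by a smooth $1$-Lipschitz truncation at level $M$. The truncated BSDE has a solution whose $Z$ is bounded in terms of the Lipschitz constants of the data in $(x,y)$. As $M\to\infty$, these solutions converge in $\SM$ to a solution of \eqref{bsde}, which we call the regular solution.
\item The regular solution is nondecreasing in $g$, and $|Y_t|\le C(1+|X_t|^{p_g}+(T-t)|X_t|^{p_f})$. Here $C$ depends on $f$ and $g$ only through their growth constants.
\end{enumerate}

\begin{prop}\label{grad}
Assume (F.1), (F.2), (B.1) and (B.3). Let $g$ be regular, with $|g|\le C(1+|x|^{p_g})$ and $0\le p_g<1+1/l$. Then the regular solution satisfies \eqref{MRest}, with a constant that depends on $g$ only through its growth constants.
\end{prop}

\begin{proof}
By (i), it suffices to treat truncated data. By stability of Lipschitz BSDEs, we may also mollify $b$, $f$ and $g$ in $(x,y,z)$. These operations preserve the assumptions, with uniform constants. The solution is then differentiable in $x_0$, the process $P=\nabla Y(\nabla X)^{-1}$ is bounded, and $Z=P\sigma$. Let $\Q$ be the probability under which $\tilde W=W-\int f_z^*ds$ is a Brownian motion. Fix $t<T$ and set
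$$I=\E^\Q_t\int_t^T|Z_s|^pds<\infty,\qquad S=\sup_{t\le s\le T}|X_s|.$$

We begin with the submartingale argument of \cite{Ri11,MR}. Up to a $\Q$-martingale, we have $dP=-(f_x+f_yP+P\nabla b)ds$. So (F.2) gives, again up to a $\Q$-martingale,
$$d|Z|^2\ge-C(|Z|^2+|f_x||Z|)ds.$$
By convexity and Young's inequality, $|Z|^p+C\int(|Z|^p+|f_x|^p)ds$ is a $\Q$-submartingale. Comparing its values at $t$ and at $s$, and integrating over $s\in[t,T]$, we get
\begin{equation}\label{sub}
(T-t)|Z_t|^p\le CI+C(T-t)\big(1+\E^\Q_tS^{r_fp}\big).
\end{equation}

Next, $dX=(b+\sigma f_z^*)ds+\sigma d\tilde W$ and $\int_t^T|Z|^lds\le C(\int_t^T|Z|^pds)^{1/q}$. The Gronwall and Jensen inequalities therefore give
\begin{equation}\label{mom}
\E^\Q_tS^c\le C(1+|X_t|^c+I^{c/q}),\qquad0\le c<q.
\end{equation}
Finally, $dY=-(f-Z\cdot f_z)ds+Zd\tilde W$. By (B.3), (ii) and \eqref{mom},
$$\eps I\le\E^\Q_tg(X_T)-Y_t+C\le C\big(1+|X_t|^{p_g}+(T-t)|X_t|^{p_f}\big)+CI^{p_g/q}.$$
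Since $p_g<q$, the last term can be absorbed into the left-hand side. We insert the resulting bound on $I$ in \eqref{sub}, and use \eqref{mom} with $c=r_fp\le p_f<q$. This proves \eqref{MRest}.
\end{proof}

\begin{thm}\label{markov}
Assume (F.1), (F.2), (B.1) and (B.3). Let $g$ be upper semi-continuous, with $|g|\le C(1+|x|^{p_g})$ and $0\le p_g<1+1/l$. Then \eqref{bsde} has a solution that satisfies \eqref{MRest} and $\E\int_0^T|Z_t|^{l+1}dt<\infty$, and for which $Y_t$ is a deterministic function of $(t,X_t)$.
\end{thm}

\begin{proof}
As in Lemma \ref{barrier}, choose regular functions $g_n=C\langle x\rangle^{p_g}+\chi_n\downarrow g$ with $\chi_n\in C_c^\infty$. Their growth constants are uniform in $n$. Let $(Y^n,Z^n)$ be the regular solutions. By (i) and (ii), each $Y^n_t$ is a function of $(t,X_t)$, and $Y^n$ decreases to a process $Y$ that obeys the bound in (ii).

Fix $T'<T$. By Proposition \ref{grad}, $f^n_s:=f(s,X_s,Y^n_s,Z^n_s)$ is bounded on $[0,T']$ by a polynomial in $|X_s|$, uniformly in $n$. By It\^o's formula and dominated convergence,
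$$\E\int_0^{T'}|Z^n-Z^k|^2ds\le\E|Y^n_{T'}-Y^k_{T'}|^2+2\E\int_0^{T'}|Y^n-Y^k||f^n-f^k|ds\longrightarrow0.$$
The limit $(Y,Z)$ therefore satisfies the equation on every $[0,T']$, and it satisfies \eqref{MRest}.

By \eqref{B3coer} and (ii), $\E\int_0^T|Z^n|^pds$ is bounded in $n$. Fatou's lemma gives $\E\int_0^T|Z|^pds<\infty$, so $Y_{T-}$ exists. We have $Y_{T-}\le g_n(X_T)$ for every $n$, hence $Y_{T-}\le g(X_T)$. Conversely, \eqref{B3coer} and (ii) give
$$Y_t\ge\E_t\Big[g(X_T)-C\int_t^T(1+|X_s|^q)ds\Big],$$
and the right-hand side tends to $g(X_T)$ as $t\to T$.
\end{proof}

\section{Some counterexamples}

\subsection{Optimality of the growth, the semi-continuity and the estimate}

Here $d=1$ and $X=W$. We put $c_l=l(l+1)^{-q}$, so that $|z|^p-vz\ge-c_l|v|^q$ for all $v,z\in\R$.

\begin{lem}\label{bridge}
Let $f=|z|^p$, and let $g$ be lower semi-continuous and bounded below. For every $t<T$ and $\xi\in\R$, any solution satisfies
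$$Y_t\ge g(\xi)-c_l(T-t)^{-1/l}\big(|\xi-W_t|+C\sqrt{T-t}\big)^q\quad\text{a.s.}$$
\end{lem}

\begin{proof}
Let $T'>T$. Let $\Q$ be the probability on $\mathcal F_T$ that agrees with $\P$ on $\mathcal F_t$ and under which, after time $t$, $W$ is a Brownian bridge reaching $\xi$ at time $T'$. Given $\mathcal F_t$, its density is bounded. Under $\Q$, $W$ has drift $v_s=(\xi-W_s)/(T'-s)$. Hence
$$Y_t\ge\E^\Q_tg(W_T)-c_l\,\E^\Q_t\int_t^T|v_s|^qds.$$
Given $\mathcal F_t$, the variable $v_s-v_t$ is a centred Gaussian under $\Q$, with variance at most $1/(T-s)$. Since $q<2$, Minkowski's inequality gives
$$\Big(\E^\Q_t\int_t^T|v_s|^qds\Big)^{1/q}\le(T-t)^{1/q-1}\big(|\xi-W_t|+C\sqrt{T-t}\big).$$
As $T'\downarrow T$, the conditional law of $W_T$ tends to the Dirac mass at $\xi$, and the result follows.
\end{proof}

\begin{prop}\label{sharp}
Let $f=|z|^{l+1}$, except in (b).
\begin{enumerate}[(a)]
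\item Let $g$ be continuous and bounded below, and let $\alpha(g)=\limsup_{|x|\to\infty}g(x)/|x|^{1+1/l}$. There is a solution if $\alpha(g)<c_lT^{-1/l}$, and there is none if $\alpha(g)>c_lT^{-1/l}$.
\item If $f=|z|^{l+1}+|x|^{p_f}$ with $p_f>1+1/l$, and $g=0$, there is no solution.
\item If $g$ is the indicator of a dense open set whose complement has positive measure, there is no solution.
\item If $\rho\ge0$ and $\int_0^T\rho^{l+1}dt<\infty$, there is a bounded continuous $g$ for which no solution satisfies \eqref{est}, whatever the values of $C$ and $m$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $\alpha>0$, equation \eqref{ode} gives $k(t)^{-l}=\alpha^{-l}-lq^p(T-t)$. So (H) holds when $\alpha<(lq^pT)^{-1/l}=c_lT^{-1/l}$, and Corollary \ref{coercive} applies. If $\alpha(g)>c_lT^{-1/l}$, Lemma \ref{bridge} with $t=0$ forces $Y_0=+\infty$.

(b) Girsanov's theorem with a constant drift $v$ gives $Y_0\ge\int_0^T|vs|^{p_f}ds-c_lT|v|^q$. The right-hand side is unbounded in $v$.

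(c) Apply Lemma \ref{bridge} to all $\xi$ in a countable dense subset of the open set. This gives $Y_t\ge1-C(T-t)^{q/2-1/l}$. Since $q/2>1/l$, we get $Y_T\ge1$ a.s. But $g(W_T)=0$ with positive probability.

(d) Put $\varpi(t)=(T-t+\int_t^T\rho^pds)^{1/2}$ and $\Pi_tg=g(W_T)-\E_tg(W_T)$. If a solution satisfies \eqref{est}, the equation gives
$$\|\Pi_tg\|_{L^2}\le\|g(W_T)-Y_t\|_{L^2}\le C\varpi(t).$$
Testing with $g(x)=\sin(nx)$, $n\to\infty$, shows that $\Pi_t:C_b(\R)\to L^2$ has norm at least $1/\sqrt2$ for every $t<T$. On the other hand $\varpi(t)\to0$. By the uniform boundedness principle, $\sup_t\|\Pi_tg\|_{L^2}/\varpi(t)=\infty$ for some $g\in C_b(\R)$.
\end{proof}

The threshold $1+1/l$ for the corresponding partial differential equation was found in \cite{GGK}. We do not decide the case of equality in (a).

\subsection{Growth assumptions alone are not sufficient}

Fix $0<\nu<l-1$, and let $w(r)=(\tanh r)^\nu$ for $r\ge0$. The next lemma is a BSDE version of a fact due to Lasry and Lions \cite{LL}: with a superquadratic Hamiltonian, a diffusion can be confined to a domain at finite cost.

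\begin{lem}\label{confine}
Let $R=r_0\pm W^1$, let $t<T$, and let $\tau_t=\inf\{s\ge t:R_s\le0\}$. Let $\psi\ge0$ be bounded and nondecreasing on $[0,\infty)$. Let $(Y,Z)\in\SM$ satisfy $dY=-F\,ds+Z\,dW$. Suppose that, on an event $\Gamma\in\mathcal F_t$,
$$R_t>0,\qquad F_s\ge w(R_s)|Z_s|^p\ \text{ for }t\le s<\tau_t\wedge T,\qquad Y_T\ge\psi(R_T)\ \text{ if }\tau_t>T.$$
Then $Y_t\ge\E\psi(|B_{T-t}|)-C_*$ on $\Gamma$. Here $B$ is a three-dimensional Brownian motion, and $C_*$ depends only on $T$, $l$ and $\nu$.
\end{lem}

\begin{proof}
Apply It\^o's formula to $RY$ on $[t,\tau_t\wedge T]$. The stochastic integral is a true martingale, because $(Y,Z)\in\SM$. On $\Gamma$ we have
$$RF-|Z|\ge Rw(R)|Z|^p-|Z|\ge-R\varphi(R),\qquad\varphi(r):=r^{-1}(rw(r))^{-1/l}.$$
Therefore, on $\Gamma$,
$$R_tY_t\ge\E_t\big[R_T\psi(R_T)1_{\{\tau_t>T\}}\big]-\int_t^T\E_t\big[R_s\varphi(R_s)1_{\{\tau_t>s\}}\big]ds.$$
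The Bessel process of dimension three is the $h$-transform of killed Brownian motion with $h(r)=r$. So, for $\Phi\ge0$ and a unit vector $e\in\R^3$,
$$\E_t\big[R_s\Phi(R_s)1_{\{\tau_t>s\}}\big]=R_t\,\E\Phi(|re+B_{s-t}|)\big|_{r=R_t}.$$
The variable $|re+B_s|$ stochastically dominates $|B_s|$, and $\varphi$ is decreasing. The claim follows, with $C_*=\int_0^T\E\varphi(|B_s|)ds$. This constant is finite, since $\varphi(r)\le C(1+r^{-1-(1+\nu)/l})$ and $1+(1+\nu)/l<2$.
\end{proof}

Our first example is related to interior gradient blow-up for parabolic equations \cite{Gi,AF}. It excludes all solutions of the BSDE, whether they are Markovian or not.

\begin{prop}\label{sign}
Let $d=1$, $X=W$, $f(x,z)=-\operatorname{sgn}(x)\,w(|x|)\,|z|^{l+1}$ and $g(x)=-M\tanh x$. For $M$ large, \eqref{bsde} has no solution.
\end{prop}

\begin{proof}
Choose $M$ such that $M\,\E\tanh|B_{T/2}|\ge C_*+1$. Let $(Y,Z)$ be a solution and let $0<t\le T/2$. Lemma \ref{confine}, with $R=-W$ and $\psi=M\tanh$, gives $Y_t\ge1$ on $\{W_t<0\}$. Applied to $(-Y,-Z)$ with $R=W$, it gives $Y_t\le-1$ on $\{W_t>0\}$. Almost surely, these inequalities hold at all rational times in $(0,T/2]$, and $W$ takes both signs, and never vanishes, at those times. So $Y$ changes sign on $(0,T/2]$ while $|Y|\ge1$. This contradicts the continuity of $Y$.
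\end{proof}

The example in the introduction is the case $l=3$, $\nu=1$. Since $l>1$ is arbitrary, Proposition \ref{sign} shows that in Corollary \ref{anyh} the coefficient $a$ cannot be allowed to change sign, and the exponent $2$ in the bound on $f_0$ cannot be increased.

We now show that one cannot take $\eps=0$ in \eqref{coer}. Let $d=2$ and
\begin{equation}\label{deg}
X^1_t=-1+W^1_t,\qquad X^2_t=\int_0^t(X^1_s)^+ds,\qquad\tau=\inf\{t:X^1_t=0\}.
\end{equation}
This system satisfies (F.1). We have $X^2_t=0$ for $t\le\tau$, and $X^2_t>0$ for $t>\tau$.

\begin{prop}\label{nonneg}
Let $X$ be given by \eqref{deg}. With the convention $1/0=\infty$, let
$$f(x,z)=w\big((-x_1-|x_2|^{1/5})^+\big)\min\big(|z|^{l+1},1/|x_2|\big),$$
so that $f$ is continuous and $0\le f\le|z|^{l+1}$. Let $g(x)=M\chi(x_1)$, where $\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $M$ large, \eqref{bsde} has no solution.
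\end{prop}

\begin{proof}
Let $(Y,Z)$ be a solution. Before $\tau$ the generator equals $w(-X^1)|Z|^p$. Lemma \ref{confine}, with $\psi\equiv M$, gives $Y_t\ge M-C_*$ on $\{t<\tau\}$. By continuity,
\begin{equation}\label{low}
Y_\tau\ge M-C_*\quad\text{on }\{\tau<T\}.
\end{equation}

On the event $\{X^2_t\ge1/k\}$, we have $0\le f(X_s,Z_s)\le k^{1/q}|Z_s|$ for $s\ge t$. Girsanov's theorem with a bounded drift then gives $Y_t\le M$ on this event. Hence $Y\le M$ on $[\tau,T]$ when $\tau<T$. On $\{\tau<T\}$ let
$$\theta=\inf\{s>\tau:X^1_s<-(X^2_s)^{1/5}\}\wedge T.$$
The generator vanishes on $[\tau,\theta)$, and $Y_\theta=0$ on $\{\theta=T,\ X^1_T\ge1\}$. By the strong Markov property,
$$Y_\tau=\E[Y_\theta|\mathcal F_\tau]\le M\big(1-\pi(T-\tau)\big)\quad\text{on }\{\tau<T\},$$
where $\pi$ is the positive function of Lemma \ref{escape}. There is a constant $c>0$, independent of $M$, such that $\P(\tau<T,\ \pi(T-\tau)\ge c)>0$. This contradicts \eqref{low} as soon as $M>C_*/c$.
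\end{proof}

\begin{rem}\label{fails}
The approximation used in Section 4 can fail without (F.2). Take \eqref{deg}, $f=|z|^{l+1}$, $g=M1_{\{x_2\le0\}}$ with $M>C_*$, and $g_n=M\min(1,(1-nx_2)^+)\downarrow g$. By Lemma \ref{confine}, the regular solutions satisfy $Y^n_t\ge M-C_*$ for $t<\tau$. They vanish once $X^2_t\ge1/n$. Their limit is thus discontinuous at $\tau$ on $\{\tau<T\}$, and it is not a solution. Corollary \ref{coercive} nevertheless provides a solution for these data.
\end{rem}

\appendix
\section{Appendix}

\begin{lem}\label{peano}
Assume (F) and (B). Let $\tau$ be a stopping time with $\tau\le T'<T$, let $\eta$ be $\mathcal F_\tau$-measurable, and let $Z$ be progressive with $\int_0^{T'}|Z_s|^Nds<\infty$ a.s. Then the equation
$$Y_t=\eta-\int_\tau^tf(s,X_s,Y_s,Z_s)ds+\int_\tau^tZ_sdW_s$$
has a continuous adapted solution on $[\tau,T']$.
\end{lem}

\begin{proof}
We use the approximation of \cite{LS}. The function $F(s,y)=f(s,X_s,y,Z_s)$ satisfies $|F(s,y)|\le\theta_s+C|y|$, with $\theta$ almost surely integrable on $[0,T']$. For $k\ge C$ let
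$$F_k(s,y)=\inf_{y'\text{ rational}}\{F(s,y')+k|y-y'|\}.$$
These functions are Lipschitz in $y$, obey the same bound as $F$, and increase with $k$. Moreover $F_k(s,y_k)\to F(s,y)$ whenever $y_k\to y$. After subtracting the stochastic integral, the equation with $F_k$ is an ordinary differential equation along each path. Picard iteration gives an adapted solution $Y^k$. By Gronwall's lemma and comparison, the sequence $Y^k$ is pathwise bounded and nonincreasing. Its limit is adapted, and it solves the equation by dominated convergence.
\end{proof}

\begin{lem}\label{escape}
Let $V$ be a real Brownian motion and $A_s=\int_0^sV_u^+du$. For every $r>0$,
$$\pi(r):=\P\big(V_s\ge-A_s^{1/5}\text{ for all }s\le r,\ V_r\ge1\big)>0.$$
\end{lem}

\begin{proof}
Let $H$ be the $\frac13$-H\"older seminorm of $V$ on $[0,1]$, which is integrable, and let $0<\eps\le1$. If $\max_{[0,1]}V\ge\eps$ and $H\le1/\eps$, then $V\ge\eps/2$ on an interval of length $\eps^6/8$, so $A_1\ge\eps^7/16$. These two conditions hold outside an event of probability $C\eps$. Hence $\P(A_1<u)\le Cu^{1/7}$, and by scaling $\P(A_s<4s^2)\le Cs^{1/14}$.

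By the Borel--Cantelli lemma along $s=2^{-n}$ and the monotonicity of $A$, almost surely $A_s\ge s^2$ for all small $s$. Also $|V_s|<s^{2/5}$ for all small $s>0$. So there is $s_0\in(0,r)$ such that, with positive probability, $V_s>-A_s^{1/5}$ on $(0,s_0]$. On this event, and given the path up to $s_0$, there is a positive probability that $V$ stays above $-A_{s_0}^{1/5}$ on $[s_0,r]$ and ends above $1$.
\end{proof}

\end{document}
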